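\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Property Gamma, McDuff groups and stability:\\[0.5ex] elementary proofs of the counterexamples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Deprez and Vaes showed that Kida's icc groups with property Gamma are not McDuff, and that an icc McDuff group need not be stable. We give short proofs of both theorems, for the same groups. Property Gamma is witnessed by a product of finitely many conjugates of one spectral projection, and a single lemma gives both negative statements. The proofs use neither the Connes--Feldman--Weiss theorem, nor the Jones--Schmidt criterion, nor Golod--Shafarevich groups.
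\end{abstract}

\section{Introduction}

Central sequences have served to distinguish II$_1$ factors since \cite{MvN43}. A bounded sequence $(x_n)$ in a II$_1$ factor $(M,\tau)$ with separable predual is \emph{central} if $\|[x_n,x]\|_2 \to 0$ for every $x \in M$. It is enough to test this on a set that generates $M$ and is closed under adjoints. The factor has \emph{property Gamma} if it has a central sequence of unitaries tending weakly to $0$. It is \emph{McDuff} if $M \cong M \ovt R$, with $R$ the hyperfinite II$_1$ factor. By \cite{McD70}, this holds if and only if there are central sequences $(x_n)$, $(y_n)$ with $\|[x_n,y_n]\|_2 \not\to 0$. Following \cite{JS87}, an ergodic probability measure preserving (pmp) equivalence relation $\cR$ is \emph{stable} if $\cR \cong \cR \times \cR_0$, with $\cR_0$ the ergodic hyperfinite relation of type II$_1$.

These notions pass to a countable group $G$ with infinite conjugacy classes (icc), as follows. The group has \emph{property Gamma} if $L(G)$ has it. It is \emph{McDuff} if $L^\infty(X) \rtimes G$ is McDuff for some free ergodic pmp action on a standard probability space $X$, and \emph{stable} if some such action has a stable orbit relation. The last two definitions also make sense without the icc assumption. Finally, $G$ is \emph{inner amenable} if it carries a conjugation invariant mean that vanishes on finite sets. One has
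$$\text{stable} \;\Rightarrow\; \text{McDuff} \;\Rightarrow\; \text{inner amenable} \;\Leftarrow\; \text{property Gamma} \; .$$
After the work in \cite{Ef75,JS87,Va12,Ki14,Ki15}, Deprez and Vaes \cite{DV18} settled the remaining relations between the four properties. We reprove their results as Theorem \ref{thm.one}, Theorem \ref{thm.two} and Proposition \ref{prop.inner}.

The main new argument concerns property Gamma for Kida's groups. Ozawa's proof \cite[Theorem 1.4]{Ki14} converts almost invariant $L^2$-vectors into almost invariant sets, through a case distinction and a mixing argument. The proof in \cite{DV18} applies the theorem of \cite{CFW81} to an auxiliary nonsingular action on the real line. We write down an almost central projection directly, and adjust its trace with the intermediate value theorem. The only estimate is the disjointness argument familiar from Rokhlin's lemma.

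For the second theorem, we view the tower of amalgamated free products in \cite{DV18} as one semidirect product, and we use one generalized Bernoulli action. The central sequences are those of \cite{PV10,DV18}, now written as right translations of a compact group. The construction starts from a property~(T) group, which \cite{DV18} takes from \cite{Er17}. Lemma \ref{lem.input} supplies such a group with a complete proof.

Both negative statements come from the lemma below, which merges two separate arguments of \cite{DV18}. Given a free ergodic pmp action $G \actson^\alpha X$, put $A = L^\infty(X)$ and $M = A \rtimes G$, and write $x = \sum_g x(g) u_g$ for the Fourier expansion of $x \in M$. For a subgroup $\Lambda < G$, let $E_\Lambda : M \to A \rtimes \Lambda$ be the conditional expectation that discards the coefficients outside $\Lambda$. A subgroup $H < G$ is \emph{relatively icc} if every $g \in G \setminus H$ has infinitely many $H$-conjugates.

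\begin{lemma}\label{lem.key}
Let $H < G$ be a relatively icc subgroup with property~(T), and let $Z$ be the center of $H$. Every central sequence $(x_n)$ in $M$ has the following properties.
\begin{enumerate}
\item $\|x_n - E_H(x_n)\|_2 \to 0$.
\item $\|[x_n,y_n]\|_2 \to 0$ for every central sequence $(y_n)$ of $M$ that lies in $A \rtimes Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B = L(H)' \cap M$. The conditional expectation $E_B$ is the orthogonal projection onto the invariant vectors of the representation $(\Ad u_h)_{h \in H}$ on $L^2(M)$. By property~(T), we may therefore replace $x_n$ and $y_n$ by $E_B(x_n)$ and $E_B(y_n)$. The latter still lies in $A \rtimes Z$, because $L^2(A \rtimes Z)$ is a subrepresentation.

For $x \in B$ and $h \in H$, we have $x(hgh^{-1}) = \alpha_h(x(g))$. Square summability and the relative icc property give $B \subset A \rtimes H$, which proves 1. The same identity shows that $y_n = \sum_{z \in Z} y_n(z) u_z$ has $H$-invariant coefficients. Such functions commute with $A \rtimes H$, hence with $B$. The $u_z$ commute with $B$ by definition. So $y_n$ commutes with $x_n$.
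\end{proof}

\section{Kida's groups have property Gamma and are not McDuff}

Let $H$ be a countable property~(T) group and let $a$ be an element of infinite order in its center $Z$. For instance, $H$ can be the preimage of $\operatorname{Sp}_4(\Z)$ in the universal cover of $\operatorname{Sp}_4(\mathbb{R})$, see \cite[Example 1.7.13]{BHV08}. For nonzero integers $p,q$ with $|p| \neq |q|$, Kida \cite{Ki14} considered the HNN extension
\begin{equation}\label{eq.kida}
G = \langle H, t \mid t^{-1} a^p t = a^q \rangle \; .
\end{equation}
The elements $a^{p^{n-k} q^k}$ used below are those with which Stalder \cite{St06} proves inner amenability of such extensions.

\begin{theorem}\label{thm.one}
The group \eqref{eq.kida} is icc and has property Gamma. It is not McDuff.
\end{theorem}
\begin{proof}
Let $g \in G \setminus H$. In the Bass--Serre tree, $H \cap gHg^{-1}$ fixes the first edge of the path from $H$ to $gH$. The stabilizer of this edge is $H$-conjugate to $\langle a^p \rangle$ or $\langle a^q \rangle$. Since $a$ is central in $H$,
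\begin{equation}\label{eq.edge}
H \cap gHg^{-1} \subset \langle a \rangle \quad\text{for all } g \in G \setminus H \; .
\end{equation}
In particular, the centralizer of $g$ in $H$ lies in $\langle a \rangle$, which has infinite index in $H$ by property~(T). So $H$ is relatively icc. The elements of $G$ with a finite conjugacy class thus form a normal subgroup contained in $H$, and by \eqref{eq.edge} this subgroup is some $\langle a^m \rangle$. Then $t^{-1} a^m t = a^{\pm m}$. Taking $p$-th powers gives $qm = \pm pm$, so $m = 0$ and $G$ is icc.

To prove property Gamma, fix $n \geq 1$ and let $\sigma = \Ad u_t^*$. The element $v = u_a^{p^n}$ is a Haar unitary, and $\sigma^k(v) = u_a^{p^{n-k}q^k}$ for $0 \leq k \leq n$. For $s \in [0,1]$, let $e$ be the spectral projection of $v$ for the arc $\{\exp(2\pi i \theta) \mid 0 \leq \theta < s\}$. The projections $e, \sigma(e), \ldots, \sigma^n(e)$ all belong to the abelian algebra $L(\langle a \rangle)$. Define the projections
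$$f = e \, \sigma(e) \cdots \sigma^{n-1}(e) \qquad\text{and}\qquad r = f \, (1 - \sigma(f)) = f \, (1-\sigma^n(e)) \; .$$
As $s$ runs from $0$ to $1$, the projection $e$ moves $\|\cdot\|_2$-continuously from $0$ to $1$, and hence so does $f$. Choose $s$ with $\tau(f) = 1/2$.

For $1 \leq j \leq n$, we have $r \leq \sigma^{n-j}(e)$, so that $\sigma^j(r) \leq \sigma^n(e) \leq 1-r$. Hence $r, \sigma(r), \ldots, \sigma^n(r)$ are pairwise orthogonal, and
$$\|f - \sigma(f)\|_2^2 = 2\tau(r) \leq \frac{2}{n+1} \; .$$
The unitaries $w_n = 1-2f$ thus have trace zero, commute with $L(H)$, and asymptotically commute with $u_t$. They form a central sequence. Every weak cluster point of this sequence is a scalar of trace zero, so $w_n \to 0$ weakly.

Finally, let $(x_n)$ be a central sequence in $M = A \rtimes G$, for any free ergodic pmp action. By Lemma \ref{lem.key}, $x_n$ is asymptotically in $A \rtimes H$. Conjugating by $u_t$, it is also asymptotically in $A \rtimes tHt^{-1}$. Since $E_H E_{tHt^{-1}} = E_{H \cap tHt^{-1}}$, \eqref{eq.edge} gives $\|x_n - E_Z(x_n)\|_2 \to 0$. By part 2 of the lemma, any two central sequences asymptotically commute. So $M$ is not McDuff.
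\end{proof}

\section{The groups of Deprez and Vaes are McDuff and not stable}

The \emph{FC-radical} $H_f$ of a group $H$ is the normal subgroup of elements with a finite conjugacy class. Let $H$ be a residually finite property~(T) group such that $H_f$ is not virtually abelian. Such groups exist by \cite{Er17}, or by Lemma \ref{lem.input} below. Note that $[H:H_f] = \infty$. Otherwise $H_f$ would be finitely generated, and its center, being the intersection of the centralizers of its generators, would have finite index.

Take any decreasing sequence $(H_n)_{n \geq 0}$ of finite index normal subgroups of $H$ with trivial intersection. Put $K_n = H_f \cap H_n$ and
\begin{equation}\label{eq.dv}
G = \langle H, t_0, t_1, \ldots \mid t_n k = k t_n \text{ for all } n \geq 0, \; k \in K_n \rangle \; .
\end{equation}
Adjoining the $t_n$ one at a time gives the tower $G_{n+1} = G_n *_{K_n} (K_n \times \Z)$ of \cite[Section 3]{DV18}, where a particular sequence $(H_n)$ is used. The presentation also says that $G = \F_I \rtimes H$, where $\F_I$ is the free group on the $H$-set $I = \bigsqcup_n H/K_n$, and the letter $hK_n$ is $h t_n h^{-1}$. Let $\pi : G \to H$ be the quotient map.

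\begin{theorem}\label{thm.two}
The group \eqref{eq.dv} is icc and McDuff. It is not stable.
\end{theorem}
\begin{proof}
All $H$-orbits in $I$ are infinite, so every nontrivial word in $\F_I$ has an infinite $H$-orbit. Hence $H$ is relatively icc. If $h \in H \setminus \{e\}$, choose $n$ with $h \notin K_n$. Then $t_n h t_n^{-1} = t_n (h t_n h^{-1})^{-1} h$ lies outside $H$, so it has infinitely many conjugates. Thus $G$ is icc.

Suppose that a free ergodic pmp action of $G$ has a stable orbit relation. Then the inclusion $A \subset M$ is isomorphic to $A \ovt D \subset M \ovt R$, where $D$ is the diagonal subalgebra of $R = \bigotimes_n M_2(\mathbb{C})$. The matrices $\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix}\right)$, placed in the $n$-th factor, give anticommuting central sequences of unitaries in $M$, the second of which lies in $A$. This contradicts Lemma \ref{lem.key}. So $G$ is not stable.

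It remains to find an action with a McDuff crossed product. The compact group $Y = \varprojlim H/H_n$ contains $H$ as a dense subgroup. Put $J = \bigsqcup_n G/K_n$ and let $G$ act on $X = Y \times [0,1]^J$, with the product of the Haar and Lebesgue measures, by
$$g \cdot (y,w) = (\pi(g) y, g \cdot w) \; .$$
The action on $J$ is faithful and has infinite orbits, so the Bernoulli action on $[0,1]^J$ is essentially free and weakly mixing. The action on $Y$ is ergodic. Therefore $G \actson X$ is free and ergodic.

Let $h \in H_f$. By density and continuity, the map $y \mapsto y h^{-1} y^{-1}$ sends $Y$ into the finite $H$-conjugacy class of $h^{-1}$. We can thus define
$$T_h(y,w) = (y h^{-1} y^{-1}) \cdot (y,w) = (y h^{-1}, (y h^{-1} y^{-1}) \cdot w) \; .$$
Substitution gives $T_h T_k = T_{hk}$, and $T_h$ has no fixed points when $h \neq e$. So $h \mapsto T_h$ is a homomorphism into the full group of the orbit relation. The associated unitaries $v_h \in M$ satisfy $v_h v_k = v_{hk}$, and $\tau(v_h) = 0$ for $h \neq e$.

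We claim that $(v_{h_n})$ is central for every choice of $h_n \in K_n$. The group $K_n$ is normalized by $H$ and centralized by $t_0,\ldots,t_n$. So for each $g \in G$ and all large $n$,
\begin{equation}\label{eq.conj}
g k g^{-1} = \pi(g) k \pi(g)^{-1} \in K_n \quad\text{for all } k \in K_n \; .
\end{equation}
Applied to $k = y h_n^{-1} y^{-1} \in K_n$, this says that $T_{h_n}$ commutes with $g$. Also by \eqref{eq.conj}, each point $j = gK_m$ of $J$ is fixed by $K_n$ for large $n$, and then $T_{h_n}$ preserves the coordinate $w_j$. Finally, $T_{h_n}$ preserves the image of $y$ in $H/H_m$ when $n \geq m$. These coordinates and the $u_g$ generate $M$, so the claim follows.

Having finite index in $H_f$, the group $K_n$ contains noncommuting elements $h_n,k_n$. Then $\|[v_{h_n},v_{k_n}]\|_2 = \sqrt{2}$ for all $n$, and $M$ is McDuff.
\end{proof}

The next lemma is needed only to avoid quoting \cite{Er17}, and we claim no novelty for it. Elementary matrices over rings of this kind were used by Kassabov \cite{Ka07}, and as far as we recall, their application to FC-radicals is also his idea. Property~(T) is a special case of the main theorem of \cite{EJ10}. We prove it by the angle method of \cite{DJ02,EJ10,Ka11}.

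\begin{lemma}\label{lem.input}
There is a residually finite property~(T) group whose FC-radical is not virtually abelian.
\end{lemma}
\begin{proof}
Put $p = 67$. In the ring $\prod_{\ell \text{ prime}} M_\ell(\Z/p\Z)$, let $x$ be the sequence of cyclic shift matrices and $y$ the sequence of matrix units $E_{11}$. Let $S$ be the unital subring generated by $x$ and $y$. Let $H$ be the group generated by the elementary $3 \times 3$ matrices $e_{ij}(r)$, $r \in S$. It embeds in $\prod_\ell \operatorname{GL}_{3\ell}(\Z/p\Z)$, so it is residually finite.

The element $z_\ell = y x^\ell y$ equals $E_{11}$ in coordinate $\ell$ and $0$ elsewhere. Hence $a_\ell = e_{12}(z_\ell)$ and $b_\ell = e_{23}(z_\ell)$ are noncommuting elements supported in coordinate $\ell$, and they lie in $H_f$. If $\Lambda < H_f$ has finite index, there are $\ell \neq m$ with $a_\ell \Lambda = a_m \Lambda$ and $b_\ell \Lambda = b_m \Lambda$. Then $a_m^{-1} a_\ell$ and $b_m^{-1} b_\ell$ are noncommuting elements of $\Lambda$. So $H_f$ is not virtually abelian.

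By the relation $[e_{ij}(r),e_{jk}(s)] = e_{ik}(rs)$ for distinct $i,j,k$, the nine elements $e_{12}(r)$, $e_{23}(r)$, $e_{31}(r)$ with $r \in \{1,x,y\}$ generate $H$. Each has order $p$, and any two generate a quotient of the Heisenberg group of order $p^3$. In a unitary representation of $H$, let $1-Q_1,\ldots,1-Q_9$ be the projections onto the fixed vectors of these generators. With $\eps = p^{-1/2}$, we claim that
$$Q_i Q_j + Q_j Q_i \geq -\eps (Q_i + Q_j) \quad\text{for } i \neq j \; .$$
It suffices to check this in each irreducible representation of the Heisenberg group. In dimension one it is clear. Otherwise the two generators act as clock and shift matrices on $\mathbb{C}^p$, and their fixed spaces are spanned by unit vectors with inner product $\eps$. Then $Q_i + Q_j \geq 1-\eps$, so $(Q_i+Q_j)^2 \geq (1-\eps)(Q_i+Q_j)$, which is the claim.

Summing over all pairs, $\Delta = \sum_i Q_i$ satisfies $\Delta^2 \geq (1-8\eps)\Delta$, and $8\eps < 1$. If there are almost invariant vectors, then $0$ belongs to the spectrum of $\Delta$. It is isolated there, so $\ker \Delta \neq \{0\}$. Since $\ker \Delta$ consists of invariant vectors, $H$ has property~(T).
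\end{proof}

\section{The McDuff property implies inner amenability}

We finish with the implication proved in \cite[Proposition 4.1]{DV18}. As in that paper, the mean is obtained by the method of Choda \cite{Ch82}.

\begin{proposition}\label{prop.inner}
If a countable group $G$ is McDuff, then it is inner amenable.
\end{proposition}
\begin{proof}
Suppose that $M = A \rtimes G$ is McDuff. Since $A$ is abelian, some central sequence $(x_n)$ satisfies $\|x_n - x_n(e)\|_2 \not\to 0$. The sequence $(x_n(e))$ is central as well. Subtracting it, passing to a subsequence and rescaling, we may assume that $x_n(e) = 0$ and $\|x_n\|_2 = 1$. The unit vectors $\xi_n \in \ell^2(G)$ given by $\xi_n(g) = \|x_n(g)\|_2$ satisfy
$$\sum_{g \in G} |\xi_n(hgh^{-1}) - \xi_n(g)|^2 \leq \|x_n - u_h x_n u_h^*\|_2^2 \to 0 \quad\text{for all } h \in G \; .$$
Take an injective Borel function $b : X \to [0,1]$ and let $g \neq e$. The $g$-th coefficient of $[b,x_n]$ is $(b - \alpha_g(b)) \, x_n(g)$, and $b - \alpha_g(b) \neq 0$ almost everywhere by freeness. So the bounded sequence $x_n(g)$ tends to $0$ in measure, and $\xi_n(g) \to 0$. Any weak$^*$ cluster point of $(\xi_n^2)$ is then a conjugation invariant mean that vanishes on finite sets.
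\end{proof}

\end{document}
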